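\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Homeo}{\mathrm{Homeo}_0(A)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf Mather's regions of instability via first passage arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a homeomorphism of the closed annulus $A$, isotopic to the identity, for which $A$ is a Birkhoff region of instability and whose rotation interval is not a point. We give a short proof that there is a minimal invariant essential open annulus, accumulating on both boundary circles of $A$, in which one orbit travels from the lower end to the upper end and another travels the opposite way. This theorem is due to Addas-Zanata and Tal for $C^{1+\varepsilon}$ diffeomorphisms, and Pir\'an recently obtained the connecting orbits for homeomorphisms. Both proofs pass through a horseshoe supplied by forcing theory. Ours compares four arcs and uses only classical plane topology.
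\end{abstract}

\section{Introduction and statements of the results}

An area-preserving twist map of the annulus with no essential invariant curve in the interior has orbits that are asymptotic to one boundary circle in the past and to the other in the future. Mather \cite{mather} proved this by variational methods, and Le Calvez \cite{inst} gave a topological proof. Addas-Zanata and Tal \cite[Theorem 1]{AT} removed both the twist condition and the preservation of area. For a $C^{1+\varepsilon}$ diffeomorphism, they showed that a Birkhoff region of instability with a non-degenerate rotation interval contains an invariant sub-annulus carrying such orbits. Pir\'an \cite[Theorem B]{piran} has since dispensed with differentiability, working in a bounded invariant open annulus.

These last two proofs start from a rotational horseshoe, produced by the forcing theory of Le Calvez and Tal (see \cite{lectal,contal}). In \cite{AT}, Pesin theory then provides hyperbolic saddles, and the connecting orbits come from a $\lambda$-lemma. In \cite{piran}, global stable and unstable continua of a geometric horseshoe play the part of the invariant manifolds.

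The purpose of this paper is to prove the full theorem of \cite{AT} directly. We use no horseshoes, periodic points, Brouwer theory, prime ends or derivatives. The only outside results needed are the two facts of plane topology recalled in Subsection~\ref{plane}. We begin by fixing the terminology.

\medskip
\noindent{\bf Definitions.}

\begin{enumerate}
\item Let $S^1=\R/\Z$ and $A=S^1\times[0,1]$, with boundary circles $C_0=S^1\times\{0\}$ and $C_1=S^1\times\{1\}$. We write $\Homeo$ for the group of orientation preserving homeomorphisms of $A$ that leave each $C_i$ invariant. A lift $\widetilde f$ of $f\in\Homeo$ to $\widetilde A=\R\times[0,1]$ commutes with $T(x,y)=(x+1,y)$. A set $X$ is invariant if $f(X)=X$.

\item Let $p_1(x,y)=x$. The function $p_1\circ\widetilde f-p_1$ descends to a continuous function $\phi$ on $A$. The {\it rotation set} $\rho(\widetilde f)$ is the compact interval formed by the numbers $\int\phi\,d\mu$, where $\mu$ ranges over the $f$-invariant Borel probability measures.

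\item Consider the collars $N_0(t)=S^1\times[0,t]$ and $N_1(t)=S^1\times[1-t,1]$. We call $A$ a {\it Birkhoff region of instability} for $f$ if, for each $t\in\,]0,1[$ and each $i\in\{0,1\}$, some positive iterate of $N_i(t)$ meets $N_{1-i}(t)$. The condition is the same for $f$ and for $f^{-1}$.

\item An {\it essential open annulus} is an open set $U\subset S^1\times\,]0,1[$ that is homeomorphic to $S^1\times\R$ and contains a homotopically non-trivial simple closed curve of $A$. Its complement has two components, one containing $C_0$ and the other $C_1$. They meet $\partial U$ in the {\it lower} and the {\it upper boundary} of $U$, respectively.

An invariant $U$ is {\it minimal} if it contains no other invariant essential open annulus. It is a {\it Mather region of instability} if there are $z^+,z^-\in U$ such that the limit sets $\alpha(z^+)$ and $\omega(z^-)$ lie in its lower boundary, while $\omega(z^+)$ and $\alpha(z^-)$ lie in its upper boundary.

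\item Arcs are compact and simple, and may be reduced to a point. The {\it crossing number} of two arcs $\sigma,\tau\subset A$, with lifts $\widetilde\sigma,\widetilde\tau$, is
$$
c(\sigma,\tau)=\#\{k\in\Z:\ \widetilde\sigma\cap T^k(\widetilde\tau)\neq\emptyset\}.
$$
It is finite and does not depend on the lifts.

\item For $0<\delta<1/2$, a {\it $\delta$-crossing} is an arc with one endpoint on each of the circles $S^1\times\{\delta\}$ and $S^1\times\{1-\delta\}$, and all its other points strictly between them. Every arc from $N_0(\delta)$ to $N_1(\delta)$ contains one.

\item Let $A$ be a Birkhoff region of instability for $g\in\Homeo$, and let $0<\varepsilon\le\delta<1/2$. For $i\in\{0,1\}$, let $m_i$ and $l_i$ be the least positive integers such that $g^{m_i}(N_i(\varepsilon))$ and $g^{-l_i}(N_i(\varepsilon))$ meet $N_{1-i}(\delta)$. These two sets are arcwise connected and contain $C_i$, so we can choose $\delta$-crossings
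$$
u_i\subset g^{m_i}(N_i(\varepsilon)),\qquad s_i\subset g^{-l_i}(N_i(\varepsilon)).
$$
We call $u_0,u_1,s_0,s_1$ {\it first passage arcs} for $(g,\delta,\varepsilon)$. The letters stand for unstable and stable.
\end{enumerate}

Here is the theorem of Addas-Zanata and Tal, without the smoothness hypothesis.

\begin{theorem}\label{main}
Let $A$ be a Birkhoff region of instability for $f\in\Homeo$, and suppose that $\rho(\widetilde f)$ has non-empty interior. Then there is a minimal $f$-invariant essential open annulus $A^*$ which is a Mather region of instability and whose frontier meets both $C_0$ and $C_1$.
\end{theorem}

\noindent{\bf Remark.} Being essential, $A^*$ contains the homotopically non-trivial simple closed curve required in \cite[Theorem 1]{AT}. Examples discussed in the introduction of \cite{AT} show that the hypothesis on $\rho(\widetilde f)$ cannot be dropped, and that $A^*$ may be smaller than the interior of $A$.

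\medskip

The annulus $A^*$ is the one considered in \cite{AT}. The following lemma describes it.

\begin{lemma}\label{annulus}
Assume the hypotheses of Theorem~\ref{main}. For $i\in\{0,1\}$, the family $\mathcal K_i$ of $f$-invariant continua that contain $C_i$ and avoid $C_{1-i}$ has a largest element $K_i$, and $K_0\cap K_1=\emptyset$. The set $A^*=A\setminus(K_0\cup K_1)$ is an invariant essential open annulus, contained in every other one, and $\partial A^*$ meets both $C_0$ and $C_1$.
\end{lemma}

Both the lemma and the connecting orbits come from a single estimate, which takes the place of the horseshoe.

\begin{theorem}\label{estimate}
Let $A$ be a Birkhoff region of instability for $g\in\Homeo$, and let $\ell$ be the length of $\rho(\widetilde g)$. There is $\delta\in\,]0,1/2[$ such that, for every $\varepsilon\in\,]0,\delta]$, any first passage arcs for $(g,\delta,\varepsilon)$ satisfy
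$$
c(u_i,s_j)\ \ge\ \frac{\ell-9}{2}\qquad\text{for all } i,j\in\{0,1\}.
$$
\end{theorem}

The idea is to extend $u_0$ to the boundary of $A$ by two short vertical segments and apply $g^{-1}$. Because the passage times are least, the preimage of $u_0$ avoids $u_1$, and the preimage of each segment avoids one of the stable arcs. If the four arcs were roughly parallel, the extended arc would thus be roughly parallel to its own preimage, and the rotation interval would be short.

Several ingredients are borrowed. Iterating a small collar until it first leaves a given region, and then passing to a Hausdorff limit, is Birkhoff's construction \cite{birk}. The plan of intersecting the unstable continuum of one boundary with the stable continuum of the other is that of \cite{inst} and \cite{AT}. The crossing number is a version for arcs of the one used on the torus in \cite{BHMMW}, and is akin to the annular distance of Masur and Minsky \cite{MM}; we claim no originality for its elementary properties. Controlling rotation through short arcs with small images is in the spirit of \cite{PT}. Our contribution is Theorem~\ref{estimate} and the resulting proof of Theorem~\ref{main}. The method does not yield the saddles of \cite{AT} or the horseshoes of \cite{piran}.

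Section~2 collects the properties of crossing numbers and first passage arcs. Section~3 proves Theorem~\ref{estimate}, Lemma~\ref{annulus} and Theorem~\ref{main}, in that order.

\section{Preliminaries}

\subsection{Two facts from plane topology}\label{plane}

A {\it wall} is an arc with one endpoint in $C_0$, the other in $C_1$, and no further point in $\partial A$. We use the following classical facts; a general reference is \cite{newman}.

\begin{itemize}
\item[(F1)] Every wall is mapped onto $\{0\}\times[0,1]$ by some element of $\Homeo$. This is a form of the Schoenflies theorem.
\item[(F2)] If two disjoint continua in the sphere each have connected complement, then the complement of their union is an open annulus, and it contains a simple closed curve separating them.
\end{itemize}

\subsection{Crossing numbers}

By its definition, $c$ is symmetric, vanishes exactly on disjoint pairs, and satisfies $c(h(\sigma),h(\tau))=c(\sigma,\tau)$ for $h\in\Homeo$. It is also subadditive: if $\sigma$ is the union of subarcs $\sigma_1,\dots,\sigma_n$, then $c(\sigma,\tau)\le\sum_k c(\sigma_k,\tau)$.

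\begin{lemma}\label{walls}
Let $w$ be a wall.
\begin{enumerate}
\item[(a)] For all arcs $\sigma,\tau$, we have $c(\sigma,\tau)\le c(\sigma,w)+c(\tau,w)+1$.
\item[(b)] For $g\in\Homeo$, the length of $\rho(\widetilde g)$ is at most $c(g^{-1}(w),w)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A change of coordinates in $\Homeo$ preserves crossing numbers. It alters the displacement function $\phi$ of $\widetilde g$ by a continuous coboundary, so it also preserves the rotation set. By (F1), we may therefore take $w=\{0\}\times[0,1]$. Then $c(\sigma,w)$ is the number of integers in the interval $p_1(\widetilde\sigma)$.

(a) The values of $\lfloor p_1\rfloor$ on $\widetilde\sigma$ lie among $c(\sigma,w)+1$ consecutive integers, and its values on $\widetilde\tau$ lie among $c(\tau,w)+1$ consecutive integers. If $\widetilde\sigma$ meets $T^k(\widetilde\tau)$, then $k$ is a value of the first kind minus a value of the second kind. This leaves at most $c(\sigma,w)+c(\tau,w)+1$ possibilities for $k$.

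(b) Put $d=c(g^{-1}(w),w)+1=c(g(w),w)+1$. For some $a\in\Z$, the image under $\widetilde g$ of the segment $\{x=0\}$ lies in $\{a<x<a+d\}$. As $\widetilde g$ preserves each end of the strip,
$$
\widetilde g(\{x\ge0\})\subset\{x\ge a\}\quad\text{and}\quad \widetilde g(\{x\le0\})\subset\{x\le a+d\}.
$$
Since $\widetilde g$ commutes with $T$, it follows that $\widetilde g^{\,n}$ maps $\{0\le x\le1\}$ into $\{na\le x\le n(a+d)+1\}$ for all $n>0$. Hence
$$
na-1\le\sum_{k=0}^{n-1}\phi\circ g^k\le n(a+d)+1 .
$$
Integrating against an invariant probability measure, dividing by $n$ and letting $n\to\infty$ gives $\rho(\widetilde g)\subset[a,a+d]$.
\end{proof}

Given a $\delta$-crossing $\kappa$, let $\widehat\kappa$ be the wall obtained by joining its endpoints to $C_0$ and $C_1$ with vertical segments of length $\delta$. If $\sigma$ is an arc in $S^1\times[\delta,1-\delta]$ and $\kappa'$ is another $\delta$-crossing, then
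\begin{equation}\label{hats}
c(\sigma,\widehat\kappa)=c(\sigma,\kappa)\qquad\text{and}\qquad c(\widehat\kappa',\widehat\kappa)=c(\kappa',\kappa).
\end{equation}
The first equality holds because $\widehat\kappa\cap(S^1\times[\delta,1-\delta])=\kappa$. For the second, note also that if lifts of two added segments meet, they coincide, and then the corresponding lifts of $\kappa$ and $\kappa'$ share an endpoint.

\subsection{First passage arcs}\label{passage}

In this subsection, $A$ is a Birkhoff region of instability for $g\in\Homeo$. Choose $\delta\in\,]0,1/2[$ so small that, writing $N_i=N_i(\delta)$, the following hold for both $h=g$ and $h=g^{-1}$:
\begin{itemize}
\item[(i)] $h(N_i)\cap N_{1-i}=\emptyset$ for $i\in\{0,1\}$;
\item[(ii)] a lift of $h$ maps each vertical segment of length $\delta$ to an arc whose projection under $p_1$ has length less than $1$.
\end{itemize}
This is possible because $h$ preserves each $C_i$ and its lifts are uniformly continuous. From now on, crossing means $\delta$-crossing.

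\begin{lemma}\label{short}
Let $h\in\{g,g^{-1}\}$, let $v$ be a vertical segment in $N_i$, and let $\kappa$ be a crossing disjoint from $h(N_i)$. Then $c(h(v),\widehat\kappa)\le1$.
\end{lemma}

\begin{proof}
The arc $h(v)$ avoids $\kappa$ and, by (i), $N_{1-i}$. So it can meet $\widehat\kappa$ only in the vertical segment added in $N_i$. By (ii), a lift of $h(v)$ meets at most one lift of that segment.
\end{proof}

\begin{lemma}\label{disjoint}
Let $0<\varepsilon\le\delta$. First passage arcs for $(g,\delta,\varepsilon)$ satisfy, for $i\in\{0,1\}$:
\begin{enumerate}
\item[(a)] $u_i\cap g(N_{1-i})=\emptyset$ and $s_i\cap g^{-1}(N_{1-i})=\emptyset$;
\item[(b)] $u_0\cap u_1=\emptyset$ and $s_0\cap s_1=\emptyset$;
\item[(c)] $g^{-1}(u_i)\cap u_{1-i}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements about $s_i$ are those about $u_i$ with $g$ replaced by $g^{-1}$, so we treat $u_i$. Write $P_i=N_i(\varepsilon)\subset N_i$. By (i), $m_i\ge2$, and by the definition of $m_i$,
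\begin{equation}\label{least}
g^k(P_i)\cap N_{1-i}=\emptyset\qquad\text{for }0\le k<m_i .
\end{equation}
Taking $k=m_i-1$ gives (a). Next, we have
$$
g^a(P_0)\cap g^b(P_1)=\emptyset\qquad\text{whenever }1\le a\le m_0\text{ and }1\le b\le m_1 .
$$
Indeed, if $a\ge b$, apply \eqref{least} with $i=0$ and $k=a-b$. If $a<b$, apply it with $i=1$ and $k=b-a$. The pair $(a,b)=(m_0,m_1)$ gives (b), and the pairs $(m_0-1,m_1)$ and $(m_0,m_1-1)$ give (c).
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{estimate}}

Take $\delta$ as in Subsection~\ref{passage}. We use \eqref{hats} without further mention. Write
$$
\widehat u_0=a_0\cup u_0\cup a_1,\qquad \widehat u_1=b_0\cup u_1\cup b_1,
$$
where $a_i$ and $b_i$ are the vertical segments added in $N_i$. We compare each of the three pieces of $g^{-1}(\widehat u_0)$ with $\widehat u_1$.

By parts (a) and (c) of Lemma~\ref{disjoint}, the middle piece $g^{-1}(u_0)$ avoids $b_1$ and $u_1$. So Lemma~\ref{walls}(a) gives
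$$
c(g^{-1}(u_0),\widehat u_1)\le c(g^{-1}(u_0),b_0)=c(u_0,g(b_0))\le c(u_0,\widehat u_1)+c(g(b_0),\widehat u_1)+1 .
$$
Here $c(u_0,\widehat u_1)=0$ by Lemma~\ref{disjoint}(b). Also $c(g(b_0),\widehat u_1)\le1$ by Lemma~\ref{short}, because $u_1$ avoids $g(N_0)$. Thus
\begin{equation}\label{middle}
c(g^{-1}(u_0),\widehat u_1)\le2 .
\end{equation}

For the end pieces, recall that $s_{1-i}$ avoids $g^{-1}(N_i)$. Lemmas~\ref{walls}(a) and~\ref{short} give, for $i\in\{0,1\}$,
\begin{equation}\label{ends}
c(g^{-1}(a_i),\widehat u_1)\le c(g^{-1}(a_i),\widehat s_{1-i})+c(\widehat u_1,\widehat s_{1-i})+1\le c(u_1,s_{1-i})+2 .
\end{equation}

Adding \eqref{middle} and the two inequalities \eqref{ends}, we find
$$
c(g^{-1}(\widehat u_0),\widehat u_1)\le c(u_1,s_0)+c(u_1,s_1)+6 .
$$
Now apply Lemma~\ref{walls}(b) to the wall $\widehat u_0$, and then Lemma~\ref{walls}(a) to the wall $\widehat u_1$, which is disjoint from it:
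$$
\ell\le c(g^{-1}(\widehat u_0),\widehat u_0)+1\le c(g^{-1}(\widehat u_0),\widehat u_1)+2\le c(u_1,s_0)+c(u_1,s_1)+8 .
$$
Finally, $s_0$ and $s_1$ are disjoint, so Lemma~\ref{walls}(a) for the wall $\widehat s_j$ yields $c(u_1,s_{1-j})\le c(u_1,s_j)+1$. Hence $\ell\le2c(u_1,s_j)+9$ for $j\in\{0,1\}$. Exchanging the indices $0$ and $1$ throughout gives the same inequality for $u_0$. \qed

\subsection{Proof of Lemma \ref{annulus}}\label{proofannulus}

Fix an integer $q\ge1$ such that $q\rho(\widetilde f)$ has length greater than $15$, and let $g=f^q$. Every $f$-invariant measure is $g$-invariant, so $\rho(\widetilde f^{\,q})\supset q\rho(\widetilde f)$.

Moreover, $A$ is a Birkhoff region of instability for $g$. Indeed, given $t$, choose $t'\le t$ such that $f^r(N_i(t'))\subset N_i(t)$ for $0\le r<q$ and $i\in\{0,1\}$. If $f^n(N_i(t'))$ meets $N_{1-i}(t')$, then $f^{n+r}(N_i(t))$ meets $N_{1-i}(t)$ for all these $r$, and one of the integers $n+r$ is a multiple of $q$.

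Fix $\delta$ as given by Theorem~\ref{estimate} for $g$. For every $\varepsilon\in\,]0,\delta]$, first passage arcs for $(g,\delta,\varepsilon)$ then satisfy
\begin{equation}\label{four}
c(u_i,s_j)\ge4\qquad\text{for all }i,j\in\{0,1\}.
\end{equation}
Let $O_0$ be the component of $A\setminus(u_1\cup s_1)$ containing $C_0$, and let $O_1$ be the component of $A\setminus(u_0\cup s_0)$ containing $C_1$. These sets are open and arcwise connected, with $O_0\supset S^1\times[0,\delta[$ and $O_1\supset S^1\times\,]1-\delta,1]$.

\medskip
\noindent{\bf Claim.} {\it The sets $O_0$ and $O_1$ are disjoint.}
\medskip

Suppose they share a point. Join $C_0$ to it by an arc in $O_0$, and join it to $C_1$ by an arc in $O_1$. Following the first arc until it first meets the second, and then following the second, we get an arc from $C_0$ to $C_1$. This arc contains a crossing $\kappa=\kappa_0\cup\kappa_1$, where each $\kappa_i$ is empty or is a subarc lying in $O_i$.

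The piece $\kappa_0$ avoids $u_1$. Both $\kappa_1$ and $u_1$ avoid $u_0$, so $c(\kappa_1,u_1)\le1$ by \eqref{hats} and Lemma~\ref{walls}(a) for the wall $\widehat u_0$. Hence $c(u_1,\widehat\kappa)\le1$. The same argument with $s$ in place of $u$ gives $c(s_1,\widehat\kappa)\le1$. Lemma~\ref{walls}(a) for the wall $\widehat\kappa$ now yields $c(u_1,s_1)\le3$, contrary to \eqref{four}. The claim is proved.

\medskip

Let $L_0\in\mathcal K_0$ and $L_1\in\mathcal K_1$. Choose $\varepsilon\le\delta$ so small that $L_i$ avoids $N_{1-i}(\varepsilon)$ for both $i$. Being invariant, $L_i$ avoids all iterates of that collar, and hence avoids $u_{1-i}\cup s_{1-i}$. Therefore $L_i\subset O_i$, and the claim implies
\begin{equation}\label{apart}
L_0\cap L_1=\emptyset,\qquad L_0\subset S^1\times[0,1-\delta],\qquad L_1\subset S^1\times[\delta,1].
\end{equation}

Note that $C_i\in\mathcal K_i$, and that $\delta$ does not depend on $L_0$ and $L_1$. So the closure $K_i$ of the union of all members of $\mathcal K_i$ is an invariant continuum that contains $C_i$ and avoids $C_{1-i}$. It is thus the largest element of $\mathcal K_i$, and $K_0\cap K_1=\emptyset$ by \eqref{apart}.

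Let $V_i$ be the component of $A\setminus K_i$ containing $C_{1-i}$. It is open and invariant. Its complement, the union of $K_i$ with the other components of $A\setminus K_i$, is connected. So $A\setminus V_i$ belongs to $\mathcal K_i$ and must equal $K_i$. In other words, $A\setminus K_i$ is connected. Glue a closed disk $D_i$ along each $C_i$ to obtain a sphere. By (F2), applied to $K_0\cup D_0$ and $K_1\cup D_1$, the invariant set $A^*=A\setminus(K_0\cup K_1)$ is an essential open annulus.

If $U$ is any invariant essential open annulus, the two components of $A\setminus U$ belong to $\mathcal K_0$ and $\mathcal K_1$, respectively. Hence $A^*\subset U$.

Finally, suppose that $\partial A^*$ avoids $C_i$. Then so does the compact set $\overline{A^*}\cup K_{1-i}$. For small $t$, the invariant set $K_i$ therefore contains $N_i(t)$ and avoids $N_{1-i}(t)$. This is impossible in a Birkhoff region of instability. \qed

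\subsection{Proof of Theorem \ref{main}}

The annulus $A^*$ of Lemma~\ref{annulus} is minimal, and its frontier meets $C_0$ and $C_1$. It remains to find $z^+$ and $z^-$. Keep $q$, $g$ and $\delta$ from Subsection~\ref{proofannulus}. For $0<\varepsilon\le\delta$, let $m_0(\varepsilon)$ and $l_1(\varepsilon)$ be the corresponding passage times, and consider the continua
$$
X_\varepsilon=g^{m_0(\varepsilon)}(N_0(\varepsilon))\supset C_0,\qquad Y_\varepsilon=g^{-l_1(\varepsilon)}(N_1(\varepsilon))\supset C_1 .
$$
They intersect, because $u_0$ meets $s_1$ by \eqref{four}. Along some sequence $\varepsilon\to0$, they converge in the Hausdorff topology to continua $X\supset C_0$ and $Y\supset C_1$. These have a common point $z^+$.

Since $C_0$ is invariant, $m_0(\varepsilon)\to\infty$ as $\varepsilon\to0$. So, for each fixed $k\ge1$ and all small $\varepsilon$, the set $g^{-k}(X_\varepsilon)$ avoids $N_1(\delta)$ by \eqref{least}. In the limit,
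$$
g^{-k}(X)\subset S^1\times[0,1-\delta]\qquad\text{for all }k\ge1 .
$$
Consequently, all the sets $f^{-k}(X)$ with $k\ge q$ lie in the compact set $\bigcup_{r=0}^{q-1}f^{-r}(S^1\times[0,1-\delta])$, which avoids $C_1$. Consider
$$
L=\bigcap_{n\ge q}\ \overline{\bigcup_{k\ge n}f^{-k}(X)} .
$$
This is a decreasing intersection of continua that contain $C_0$ and avoid $C_1$, and it is $f$-invariant. Thus $L\in\mathcal K_0$, and $\alpha(z^+)\subset L\subset K_0$. The same argument, applied to the forward iterates of $Y$, gives $\omega(z^+)\subset K_1$.

As $K_0$ and $K_1$ are disjoint, compact and invariant, $z^+$ belongs to neither of them. So its orbit lies in $A^*$. It follows that $\alpha(z^+)$ is contained in $K_0\cap\partial A^*$, the lower boundary of $A^*$, and $\omega(z^+)$ is contained in $K_1\cap\partial A^*$, the upper boundary.

Exchanging the indices $0$ and $1$, that is, starting from a point of $u_1\cap s_0$, we obtain $z^-$. \qed

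\begin{thebibliography}{99}

\bibitem{AT} S. Addas-Zanata and F. A. Tal, {\it Mather's regions of instability for annulus diffeomorphisms}, arXiv:2112.13102.

\bibitem{birk} G. D. Birkhoff, {\it Sur quelques courbes ferm\'ees remarquables}, Bull. Soc. Math. France 60 (1932), 1--26.

\bibitem{BHMMW} J. Bowden, S. Hensel, K. Mann, E. Militon and R. Webb, {\it Rotation sets and actions on curves}, arXiv:2104.11217.

\bibitem{contal} J. Conejeros and F. A. Tal, {\it Applications of forcing theory to homeomorphisms of the closed annulus}, arXiv:1909.09881.

\bibitem{inst} P. Le Calvez, {\it Propri\'et\'es dynamiques des r\'egions d'instabilit\'e}, Ann. Sci. \'Ecole Norm. Sup. (4) 20 (1987), 443--464.

\bibitem{lectal} P. Le Calvez and F. A. Tal, {\it Topological horseshoes for surface homeomorphisms}, arXiv:1803.04557.

\bibitem{MM} H. Masur and Y. Minsky, {\it Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

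\bibitem{mather} J. N. Mather, {\it Variational construction of orbits of twist diffeomorphisms}, J. Amer. Math. Soc. 4 (1991), 207--263.

\bibitem{newman} M. H. A. Newman, {\it Elements of the Topology of Plane Sets of Points}, 2nd ed., Cambridge University Press, 1951.

\bibitem{PT} A. Passeggi and F. A. Tal, {\it Conditions implying annular chaos}, arXiv:2305.02963.

\bibitem{piran} F. Pir\'an, {\it Chaotic seas and instability regions in the annulus}, arXiv:2612.17809.

\end{thebibliography}

\end{document}
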